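\documentclass[11pt,final]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\rP}{\mathscr{P}}
\newcommand{\rX}{\mathscr{X}}
\newcommand{\rL}{\mathscr{L}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\tmix}{\mathrm{t}_{\textsc{mix}}}
\newcommand{\trel}{\mathrm{t}_{\textsc{rel}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\lip}{\textsc{lip}}
\newcommand{\tv}{\textsc{tv}}

\title{A blowing-up proof of cutoff under non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Salez states that Markov chains with symmetric support and non-negative curvature, in the sense of either Ollivier or Bakry-\'Emery, exhibit cutoff under a refined product condition. The existing proofs go through entropy, varentropy and a gradient estimate for the logarithm of the heat kernel. We give a short proof which uses none of these, and which yields the same bound on the mixing window in non-asymptotic form. It consists of two classical variance bounds and one observation: enlarging a set by one step multiplies its stationary measure by at most $1+\Delta$, where $1/\Delta$ is the smallest transition probability between neighbors.
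\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The cutoff phenomenon}

\paragraph{Setup.} Let $P$ be an irreducible stochastic matrix on a finite set $\rX$, with invariant law $\pi$, generator $\rL=P-\mathrm{Id}$ and heat kernel $\rP_t=e^{t\rL}$. As in \cite{Salez}, we assume that $|\rX|\ge 3$ and that $P$ has \emph{symmetric support}, meaning that $P(x,y)>0$ if and only if $P(y,x)>0$. Reversibility is not assumed. Two distinct states with $P(x,y)>0$ are called neighbors, written $x\sim y$. We let $\dist$ be the corresponding graph distance, and we set
\begin{eqnarray*}
\|f\|_{\lip} \ := \ \max_{x\sim y}|f(x)-f(y)|, & \qquad & \Delta \ := \ \max_{x\sim y}\frac{1}{P(x,y)}.
\end{eqnarray*}
Some state has at least two neighbors, so $\Delta\ge 2$. For a probability measure $\mu$, we write $\mu[f]$ and $\Var_\mu(f)$ for the mean and variance of $f\colon\rX\to\dR$. The \emph{carr\'e du champ} is
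\begin{eqnarray*}
\Gamma(f,g)(x) & := & \frac12\sum_{y\in\rX}P(x,y)\left(f(y)-f(x)\right)\left(g(y)-g(x)\right),
\end{eqnarray*}
and $\Gamma(f)$ stands for $\Gamma(f,f)$. Directly from the definitions,
\begin{eqnarray}
\label{eq:gamma}
\rL(f^2)-2f\rL f \ = \ 2\Gamma(f) & \le & \|f\|_{\lip}^2.
\end{eqnarray}
The \emph{relaxation time} $\trel$ is the smallest constant such that $\Var_\pi(f)\le\trel\,\pi[\Gamma(f)]$ for all $f$. Finally, the \emph{mixing time} with precision $\varepsilon\in(0,1)$ is
\begin{eqnarray*}
\tmix(\varepsilon) & := & \min\left\{t\ge 0\colon \max_{o\in\rX}\|\rP_t(o,\cdot)-\pi\|_{\tv}\le\varepsilon\right\},
\end{eqnarray*}
where $\|\mu-\pi\|_{\tv}=\max_{A\subseteq\rX}\{\mu(A)-\pi(A)\}$.

\paragraph{Cutoff and the product condition.} Suppose now that $P$ depends on an implicit parameter $n\to\infty$, and write $a\ll b$ when $a/b\to 0$. There is \emph{cutoff} if $\tmix(1-\varepsilon)/\tmix(\varepsilon)\to 1$ for every fixed $\varepsilon\in(0,1)$. This behavior was first found in card shuffling \cite{DS,AD}. The \emph{product condition} $\trel\ll\tmix(\varepsilon)$ is not enough to produce it \cite[Example 18.7]{LP}. Salez \cite[Theorem 1]{Salez} proved that for non-negatively curved chains, it becomes enough once it is strengthened to
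\begin{eqnarray}
\label{eq:product}
\tmix(\varepsilon) & \gg & \left(\trel\log\Delta\right)^2\qquad\textrm{for every fixed }\varepsilon\in(0,1).
\end{eqnarray}
He also showed that the window $\tmix(\varepsilon)-\tmix(1-\varepsilon)$ is then $O\big(\sqrt{\tmix(1/4)}\,\trel\log\Delta\big)$ for every fixed $\varepsilon\in(0,\frac12)$.

\paragraph{Earlier proofs.} The argument of \cite{Salez} is built on \emph{entropy} and \emph{varentropy}, which are the mean and the variance of $\log(\rP_t(o,\cdot)/\pi)$ under $\rP_t(o,\cdot)$. It has five steps: a bound on the mixing time in terms of entropy, a reversed Pinsker inequality, a local concentration inequality, a gradient estimate for the logarithm of the heat kernel, and a diameter bound which makes that estimate applicable. Okamura's extension to non-symmetric supports \cite{Okamura} follows the same steps. In the Bakry-\'Emery case, Pedrotti and Salez \cite{PS1} added an approximate chain rule and a differential inequality between entropy and varentropy. This leads to the better criterion $\tmix\gg\trel\log\Delta$ (see \cite[Theorem 5.3]{Notes}), which was further improved on abelian groups by Blachar, Hermon and Salez \cite{BHS}.

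Two recent arguments of Pedrotti and Salez avoid varentropy, but neither gives the above result. The first \cite{PS2} concerns smooth spaces. The second \cite{PS3} is a short $\chi^2$ computation which controls the window through Poincar\'e inequalities for the measures $\rP_t(o,\cdot)$. It gives a window $O(1/\kappa)$ when the Bakry-\'Emery curvature $\kappa$ is positive. When $\kappa=0$, however, the bound that curvature provides in this way is of the order of the mixing time itself.

\paragraph{Our contribution.} We prove the theorem of \cite{Salez} in full, for both notions of curvature at once. Of the five steps above we keep only the local concentration inequality, whose proof takes a few lines and is included. The other four are replaced by an elementary estimate on the neighborhoods of a set. No result from the literature is used as a black box.

\subsection{Non-negative curvature}

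\paragraph{Ollivier-Ricci curvature.} The chain is non-negatively curved in the sense of Ollivier \cite{Ollivier} if, for all $t\ge0$ and $x,y\in\rX$, the laws $\rP_t(x,\cdot)$ and $\rP_t(y,\cdot)$ admit a coupling under which the expected distance is at most $\dist(x,y)$. Averaging the increment of a function $f$ over this coupling gives
\begin{eqnarray}
\label{eq:OR}
\|\rP_tf\|_{\lip} & \le & \|f\|_{\lip}.
\end{eqnarray}

\paragraph{Bakry-\'Emery curvature.} The chain is non-negatively curved in the sense of Bakry and \'Emery \cite{BE} if $\rL\Gamma(f)\ge2\Gamma(f,\rL f)$ for all $f$. The map $s\mapsto\rP_s\Gamma(\rP_{t-s}f)$ then has a non-negative derivative on $[0,t]$, so that
\begin{eqnarray}
\label{eq:BE}
\Gamma(\rP_tf) & \le & \rP_t\Gamma(f).
\end{eqnarray}
Below, \emph{non-negative curvature} means that at least one of these two definitions is met.

\subsection{Results and implications}

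\begin{theorem}[Main result]\label{th:main}
Let $P$ be irreducible, with symmetric support and non-negative curvature. Then, for every $\varepsilon\in(0,\frac12)$,
\begin{eqnarray}
\label{eq:main}
\tmix(\varepsilon)-\tmix(1-\varepsilon) & \le & \frac{5}{\varepsilon}\,\sqrt{\tmix(1/4)}\;\trel\log\Delta.
\end{eqnarray}
Consequently, a sequence of such matrices exhibits cutoff whenever $\tmix(1/4)\gg(\trel\log\Delta)^2$, and in particular under (\ref{eq:product}).
\end{theorem}

This contains both assertions of \cite[Theorem 1]{Salez}. Note that (\ref{eq:main}) holds for each individual chain, whether or not (\ref{eq:product}) is satisfied.

\begin{remark}[Scope]
The proof adapts at no cost to a fixed initial state, to positive curvature and to non-symmetric supports; see Remarks \ref{rk:refine} and \ref{rk:support}. It does not give the entropic description of the cutoff time in \cite[Theorem 5]{Salez}, nor the better Bakry-\'Emery criterion mentioned above.
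\end{remark}

\paragraph{Proof outline.} Let $t=\tmix(1-\varepsilon)$ and $\mu=\rP_t(o,\cdot)$. By curvature, the distance to any set $B$ has fluctuations of order at most $\sqrt t$ under $\mu$. Hence, if $\mu(B)$ is not small, a neighborhood of $B$ with radius $O(\sqrt t)$ carries almost all of $\mu$. Since $\mu$ and $\pi$ overlap, this neighborhood has non-negligible stationary measure, which forces $\pi(B)\ge\Delta^{-O(\sqrt t)}$. Now let $B$ be the set of states from which the chain, run for a time $s$, noticeably overweights a given event. The Poincar\'e inequality gives $\pi(B)=O(e^{-2s/\trel})$. Thus $\mu(B)$ is small once $s$ is a large multiple of $\sqrt t\,\trel\log\Delta$, and the chain is mixed at time $t+s$.

The individual ideas have a history. Enlarging a set until it has almost full measure, at a small cost in volume, is the \emph{blowing-up} method of Ahlswede, G\'acs and K\"orner \cite{AGK}; see also Marton \cite{Marton}. The closest use of such an enlargement for cutoff that we know of is due to Ozawa \cite{Ozawa}. Within an entropic study of expanders, he deduces cutoff from the hypothesis that a small neighborhood of a certain level set of the heat kernel carries most of its mass, and he bounds the size of that neighborhood using the degree. Our set $B$ is a fixed-time version of the complement of the ``good set'' of Basu, Hermon and Peres \cite{BHP}. Overlap and concentration are also played against each other in \cite[Lemma 11]{Salez} and in \cite{PS2}, and the idea of using local concentration to prove cutoff comes from \cite{Salez}. What is new here, to our knowledge, is to apply it to the distance from $B$ rather than to the logarithm of the heat kernel. A distance is automatically Lipschitz, so no regularity estimate is needed.

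\section{Proof}

\subsection{Concentration of Lipschitz observables}

We measure the concentration of a probability measure $\mu$ on $\rX$ by
\begin{eqnarray*}
\sigma(\mu) & := & \sup\left\{\sqrt{\Var_\mu(f)}\colon\|f\|_{\lip}\le1\right\},
\end{eqnarray*}
whose square is the \emph{spread constant} of \cite{ABS}, and we set $\sigma^\star(t):=\max_{o\in\rX}\sigma(\rP_t(o,\cdot))$. The following estimate involves no curvature. It is proved in Section \ref{sec:window}.

\begin{theorem}[Concentration implies cutoff]\label{th:window}
If $P$ is irreducible with symmetric support, then for every $\varepsilon\in(0,\frac12)$,
\begin{eqnarray}
\label{eq:window}
\tmix(\varepsilon)-\tmix(1-\varepsilon) & \le & \trel\left[\frac{\sigma^\star\left(\tmix(1-\varepsilon)\right)}{\varepsilon}\,\log(1+\Delta)+2\log\frac1\varepsilon\right].
\end{eqnarray}
\end{theorem}

Curvature enters only through the next bound, which is classical (see \cite{BGL} and \cite[Lemma 9]{Salez}). We prove it in Section \ref{sec:curvature}.

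\begin{lemma}[Local concentration]\label{lm:local}
Under non-negative curvature, $\sigma^\star(t)\le\sqrt t$ for all $t\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $T=\tmix(1/4)$. A state $o$ with $\pi(o)\le\frac13$ satisfies $e^{-T}\le\rP_T(o,o)\le\frac13+\frac14$, so $T\ge\frac12$. Together with $\Delta\ge2$, this gives
\begin{eqnarray*}
\log(1+\Delta) \ \le \ 2\log\Delta & \textrm{ and } & 2\log\frac1\varepsilon \ \le \ \frac1\varepsilon \ \le \ \frac3\varepsilon\sqrt T\log\Delta.
\end{eqnarray*}
Moreover, $\sigma^\star(\tmix(1-\varepsilon))\le\sqrt{\tmix(1-\varepsilon)}\le\sqrt T$ by Lemma \ref{lm:local}. Inserting these three bounds into (\ref{eq:window}) yields (\ref{eq:main}).

If $T\gg(\trel\log\Delta)^2$, then the right-hand side of (\ref{eq:main}) is $o(T)$. For fixed $\varepsilon\le\frac14$ we have $\tmix(1-\varepsilon)\le T\le\tmix(\varepsilon)$, so both mixing times are $(1+o(1))T$. By monotonicity, the same is true at every fixed precision in $(0,1)$, which proves cutoff.
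\end{proof}

\subsection{Concentration implies cutoff}
\label{sec:window}

The key point is that a concentrated measure which overlaps with $\pi$ cannot put much mass on a set of very small stationary measure.

\begin{lemma}[Blowing-up]\label{lm:blow}
Let $\varepsilon\in(0,1)$, let $\mu$ be a probability measure with $\|\mu-\pi\|_{\tv}\le1-\varepsilon$, and let $r\ge2\sigma(\mu)/\varepsilon$. Then, for every $B\subseteq\rX$,
\begin{eqnarray*}
\pi(B) \ \le \ \frac\varepsilon2\,(1+\Delta)^{-r} & \Longrightarrow & \mu(B) \ \le \ \frac\varepsilon2.
\end{eqnarray*}
\end{lemma}

\begin{proof}
We may assume that $B\ne\emptyset$. Let $f(x):=\dist(x,B)$, and let $B_k:=\{f\le k\}$ for integers $k\ge0$. Each state of $B_{k+1}\setminus B_k$ has a neighbor in $B_k$, so by stationarity,
\begin{eqnarray*}
\pi(B_k) & = & \sum_{x\in\rX}\pi(x)P(x,B_k) \ \ge \ \frac{\pi(B_{k+1}\setminus B_k)}{\Delta}.
\end{eqnarray*}
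By induction, $\pi(B_k)\le(1+\Delta)^k\pi(B)$. Now take $k=\lfloor r\rfloor$. Then $\pi(B_k)\le\varepsilon/2$, and therefore $\mu(B_k)\le\pi(B_k)+1-\varepsilon\le1-\varepsilon/2$. The function $f$ is $1$-Lipschitz, vanishes on $B$, and is at least $k+1$ outside $B_k$. Consequently,
\begin{eqnarray*}
\sigma(\mu)^2 & \ge & \frac12\sum_{x,y\in\rX}\mu(x)\mu(y)\left(f(x)-f(y)\right)^2 \ \ge \ \mu(B)\,\mu(B_k^c)\,(k+1)^2 \ \ge \ \mu(B)\,\frac\varepsilon2\,(k+1)^2.
\end{eqnarray*}
Since $\sigma(\mu)\le\frac\varepsilon2(k+1)$, we obtain $\mu(B)\le\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
We first recall the usual decay of variance. By (\ref{eq:gamma}) and $\pi\rL=0$, the derivative of $s\mapsto\Var_\pi(\rP_sf)$ is $-2\pi[\Gamma(\rP_sf)]$, which is at most $-\frac2\trel\Var_\pi(\rP_sf)$. Hence
\begin{eqnarray}
\label{eq:decay}
\Var_\pi(\rP_sf) & \le & e^{-2s/\trel}\,\Var_\pi(f).
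\end{eqnarray}
Now set $t:=\tmix(1-\varepsilon)$ and $r:=2\sigma^\star(t)/\varepsilon$, and let $s$ be the right-hand side of (\ref{eq:window}), so that $e^{-2s/\trel}=\varepsilon^4(1+\Delta)^{-r}$. Fix $o\in\rX$ and $A\subseteq\rX$, and define
\begin{eqnarray*}
B & := & \left\{x\in\rX\colon\rP_s(x,A)>\pi(A)+\frac\varepsilon2\right\}.
\end{eqnarray*}
Under $\pi$, the function $\rP_s{\bf 1}_A$ has mean $\pi(A)$, and its variance is at most $\frac14e^{-2s/\trel}$ by (\ref{eq:decay}). Chebyshev's inequality gives
\begin{eqnarray*}
\pi(B) & \le & \frac{e^{-2s/\trel}}{\varepsilon^2} \ = \ \varepsilon^2(1+\Delta)^{-r} \ \le \ \frac\varepsilon2\,(1+\Delta)^{-r}.
\end{eqnarray*}
Lemma \ref{lm:blow}, applied to $\mu=\rP_t(o,\cdot)$, then shows that $\mu(B)\le\varepsilon/2$. Therefore,
\begin{eqnarray*}
\rP_{t+s}(o,A) & = & \sum_{x\in\rX}\mu(x)\rP_s(x,A) \ \le \ \mu(B)+\pi(A)+\frac\varepsilon2 \ \le \ \pi(A)+\varepsilon.
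\end{eqnarray*}
As $o$ and $A$ are arbitrary, $\tmix(\varepsilon)\le t+s$.
\end{proof}

\subsection{Non-negative curvature implies concentration}
\label{sec:curvature}

\begin{proof}[Proof of Lemma \ref{lm:local}]
Let $\|f\|_{\lip}\le1$. For all $s\ge0$, we have $2\Gamma(\rP_sf)\le1$ pointwise. Indeed, by the inequality in (\ref{eq:gamma}), this follows from $\|\rP_sf\|_{\lip}\le1$ under (\ref{eq:OR}), and from $2\rP_s\Gamma(f)\le1$ under (\ref{eq:BE}). The identity in (\ref{eq:gamma}) then gives, for $s\in[0,t]$,
\begin{eqnarray*}
-\frac{\mathrm d}{\mathrm ds}\,\rP_{t-s}\left((\rP_sf)^2\right) & = & 2\,\rP_{t-s}\Gamma(\rP_sf) \ \le \ 1.
\end{eqnarray*}
Integrating over $[0,t]$ yields $\rP_t(f^2)-(\rP_tf)^2\le t$. At any state $o$, the left-hand side is the variance of $f$ under $\rP_t(o,\cdot)$.
\end{proof}

This completes the proof of Theorem \ref{th:main}. We end with the extensions announced in the introduction.

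\begin{remark}[Fixed initial state, positive curvature]\label{rk:refine}
The proof of Theorem \ref{th:window} treats each initial state separately, so (\ref{eq:window}) also holds for the mixing times from any fixed $o\in\rX$. If the curvature is at least $\kappa>0$, the right-hand sides of (\ref{eq:OR}) and (\ref{eq:BE}) gain the factors $e^{-\kappa t}$ and $e^{-2\kappa t}$, respectively. The above proof then gives $2\Gamma(\rP_sf)\le e^{-2\kappa s}$, hence $\sigma^\star(t)\le1/\sqrt{2\kappa}$. This is the refinement in \cite[Remark 1]{Salez}.
\end{remark}

\begin{remark}[Non-symmetric support]\label{rk:support}
Let $P$ be any irreducible stochastic matrix, and let $Q=(P+P^\star)/2$, where $P^\star(x,y)=\pi(y)P(y,x)/\pi(x)$. Define the neighbor relation and $\Delta$ using $Q$ instead of $P$. The inequality in (\ref{eq:gamma}) remains true, and the proof of Lemma \ref{lm:blow} works with $Q$ in place of $P$ because $\pi Q=\pi$. Thus Theorem \ref{th:main} holds with $\Delta=\Delta(Q)$, where $\Delta(\cdot)$ denotes the inverse of the smallest positive off-diagonal entry. If $\pi$ is uniform, then $\Delta(Q)\le2\Delta(P)$. In general, if every transition can be undone in at most $k$ steps, then $P(y,x)>0$ implies $\pi(y)\ge\pi(x)\Delta(P)^{-k}$, so that $\Delta(Q)\le2\Delta(P)^{k+1}$. Cutoff therefore follows from non-negative curvature and $\sqrt{\tmix(1/4)}\gg k\,\trel\,(1+\log\Delta(P))$. This is the criterion of \cite{Okamura}, with $k$ in place of $k^2$.
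\end{remark}

\end{document}
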